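\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Vg}{\mathcal{V}(\bar{\mathfrak{g}})}
\newcommand{\Vb}{\mathcal{V}(\bar{\mathfrak{b}})}
\newcommand{\Wg}{\mathcal{W}(\bar{\mathfrak{g}},f)}
\newcommand{\br}[2]{\{#1\,{}_\chi\,#2\}}
\newcommand{\vd}[2]{\frac{\delta #1}{\delta #2}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[GD realization of SUSY W-algebras by elimination]{A short proof of the Gelfand-Dickey realization of the supersymmetric classical W-algebras for $\gl(n+1|n)$ and $\gl(n|n)$}
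\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carpentier and Suh proved that the principal supersymmetric classical W-algebras of $\gl(n+1|n)$ and $\gl(n|n)$ are freely generated by the coefficients of a monic super-differential operator $L$, and that their bracket is the quadratic Gelfand-Dickey bracket of $L$. We give a short proof of both statements, starting from the definition of the W-algebra. They follow from the recursion which turns a first order system into a scalar equation, together with one Euclidean division by $L$. No gauge fixing, Miura map or trace identity is needed.
\end{abstract}

\maketitle

\section{Introduction}

The generalized KdV hierarchies of Gelfand and Dickey \cite{GD76} are flows on the space of monic differential operators $L$ of order $N$. Their quadratic Hamiltonian structure is given by the Adler map \cite{Adl79}
\begin{equation}\label{eq:adler}
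J(X)=(LX)_+L-L(XL)_+ ,
\end{equation}
where $X$ is a pseudo-differential operator and $+$ stands for the differential part. Drinfeld and Sokolov \cite{DS85} obtained this structure by Hamiltonian reduction of an affine bracket, and so identified it with the principal classical W-algebra of $\gl_N$.

Both sides of this identification have supersymmetric (SUSY) analogues, in which $\partial$ is replaced by an odd square root $D$. The SUSY Gelfand-Dickey bracket appears in \cite{FR91,HN91}. SUSY W-algebras were developed in \cite{MR94,MRS21}, and their classical versions are described as SUSY Poisson vertex algebras (PVAs) in \cite{CS21,Suh20}. Let $\cW_N$ be the differential superalgebra freely generated by the coefficients of
\[
L=D^N+u_1D^{N-1}+\dots+u_N,\qquad p(u_k)\equiv k \pmod 2 .
\]
Let $\g=\gl(m|n)$, where $m=n$ or $m=n+1$ and $N=m+n$. We order its matrix units so that $p(e_{ij})\equiv i+j$. The odd principal nilpotent element and the invariant form are
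\begin{equation}\label{eq:form}
f=\sum_{i=1}^{N-1}e_{i+1,i},\qquad (e_{ij}|e_{kl})=s_i\,\delta_{il}\delta_{jk},\qquad s_i:=(-1)^i\kappa ,
\end{equation}
where $\kappa\in\CC^\times$ is a normalization constant. The purpose of this paper is to give a short proof of the following theorem of Carpentier and Suh \cite{CS24}.

\begin{thm}[Proposition \ref{prop:gen} and Theorem \ref{thm:main}]\label{thm:intro}
There is an isomorphism of differential superalgebras $\phi:\Wg\to\cW_N$ such that, for all homogeneous $a,b\in\cW_N$,
\begin{equation}\label{eq:main}
\int\phi\br{\phi^{-1}(a)}{\phi^{-1}(b)}^q\big|_{\chi=0}
=\frac{(-1)^{N+p(a)}}{\kappa}\int\Res\Big(\Big(L\vd aL\Big)_+L\vd bL-L\Big(\vd aL L\Big)_+\vd bL\Big).
\end{equation}
Here $\br{\cdot}{\cdot}^q$ is the SUSY PVA bracket of the classical SUSY W-algebra $\Wg$.
\end{thm}

The statement of \cite[Theorem 1.1]{CS24} leaves the form implicit, and its formula is \eqref{eq:main} for $\kappa=1$. The version in the body of that paper \cite[Theorem 3.12]{CS24} corresponds to $\kappa=-1$, as we explain in Remark \ref{rem:compare}. We keep $\kappa$ arbitrary to cover both.

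The functionals of a SUSY PVA form a Lie superalgebra with a bracket of degree $1$ \cite{HK07}. As in \cite{CS24}, we therefore have the following consequence, for which see also \cite{FR92}.

\begin{cor}
The right-hand side of \eqref{eq:main} defines a Lie superalgebra bracket of degree $1$ on $\cW_N/D\cW_N$.
\end{cor}

Three methods are known for results of this kind. The proof in \cite{CS24} follows the classical one \cite{DS85,Dic03}. It takes the generators from the canonical form theorem of \cite{CS21}. It then attaches to $a$ an $N\times N$ matrix of pseudo-differential operators, rewrites the Gelfand-Dickey bracket in terms of this matrix by means of adjoints and the trace property of the residue, and relates the matrix to the gradient of $a$ by differentiating the gauge fixing transformation. The second method compares both brackets with a free field bracket. Besides the generators, it needs the Poisson property and injectivity of the Miura map, and the SUSY version \cite{FR91} of the Kupershmidt-Wilson theorem \cite{KW81}. Delduc and Gallot \cite{DG98} treated closely related brackets in this way, see also \cite{IK91}. The third method, developed without supersymmetry in \cite{DSKV16}, rests on the theory of Adler type operators and their quasideterminants.

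The argument below is more direct. Eliminating the unknowns from the first order system given by the matrix Lax operator $\cL$ produces a column $P$ of differential operators such that
\[
\cL P=vL,\qquad v=(0,\dots,0,s_N)^T .
\]
Every solution of $\cL Z=vM$ is a right multiple of this one (Lemma \ref{lem:elim}). We use this fact twice.
\begin{enumerate}
\item[1.] It shows that infinitesimal gauge transformations fix $L$ and move the non-leading coefficients of $P$ freely. Hence the coefficients of $L$ generate the W-algebra.
\item[2.] It shows that the Hamiltonian flow of $a$ sends $L$, up to a scalar, to $(L\vd aL)_+L-LB$ for some differential operator $B$. This has order less than $N$, so it is the remainder of a division by $L$, and that remainder is the Adler map.
\end{enumerate}
In particular only one column of the gradient of $a$ is computed, and the second term of \eqref{eq:adler} requires no calculation.

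Several ingredients are classical. The passage from $\cL$ to $L$ and the description of gradients by residues go back to \cite{DS85}. For $\gl(n+1|n)$, the operator $L$ is a classical counterpart of the noncommutative characteristic polynomial of \cite{MRS21}. Reducing to one parity with an odd constant is the usual ``even rules'' device \cite{DM99}. In the proof we take from the literature only the definitions of the affine SUSY PVA, of its reduction and of the algebra of pseudo-differential operators, with the conventions of \cite{CS24}.

\section{Supersymmetric classical W-algebras and their generators}

\subsection{SUSY Poisson vertex algebras}\label{subsec:pva}

Let $\cP=\CC[x_i^{(l)}\mid i\in I,\ l\ge0]$ be a supercommutative algebra of differential polynomials, with odd derivation $D(x_i^{(l)})=x_i^{(l+1)}$. We write $y'=D(y)$ and denote by $\int$ the projection onto $\cP/D\cP$. An element is assumed homogeneous whenever its parity $p$ appears. Partial derivatives act from the left, and
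\[
\vd c{x_i}:=\sum_{l\ge0}(-1)^{lp(x_i)+\frac{l(l+1)}2}D^l\Big(\frac{\partial c}{\partial x_i^{(l)}}\Big).
\]
A derivation $d$ of either parity, with values in $\cP$ or in a larger differential superalgebra, is \emph{evolutionary} if it supercommutes with $D$. For such $d$, the chain rule and the identity $\int x'y=-(-1)^{p(x)}\int xy'$ give
\begin{equation}\label{eq:variation}
\int d(c)=\sum_{i\in I}\int d(x_i)\vd c{x_i}.
\end{equation}

Let $\chi$ be an odd indeterminate, and let $D$ act on $\CC[\chi]\otimes\cP$ according to $D\chi+\chi D=-2\chi^2$. A SUSY PVA bracket \cite{HK07} on $\cP$ is an odd bilinear map $\br ab=\sum_{l}\chi^l\,a_{(l)}b\in\CC[\chi]\otimes\cP$ which satisfies
\begin{align*}
&\br{a'}{b}=\chi\br ab,\quad \br a{b'}=(-1)^{p(a)+1}(D+\chi)\br ab &&\text{(sesquilinearity)},\\
&\br ba=(-1)^{p(a)p(b)}\textstyle\sum_l(-D-\chi)^l\,a_{(l)}b &&\text{(skew-symmetry)},\\
&\br a{bc}=\br ab c+(-1)^{(p(a)+1)p(b)}\,b\br ac &&\text{(Leibniz rule)},
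\end{align*}
and a Jacobi identity that we will not use. Thus $H_c:=\br c{\cdot}|_{\chi=0}$ is an evolutionary derivation of parity $p(c)+1$. Define $\pi:\CC[\chi]\otimes\cP\to\cP$ by $\pi(\chi^ly)=(-D)^l(y)$. The next lemma is a form of the standard master formula.

\begin{lem}\label{lem:master}
For $c,w\in\cP$ we have
\[
H_c(w)=(-1)^{p(c)p(w)}\sum_{i\in I}\pi\Big(\br w{x_i}\vd c{x_i}\Big).
\]
\end{lem}

\begin{proof}
By skew-symmetry and the Leibniz rule,
\[
(-1)^{p(c)p(w)}H_c(w)=\pi\br wc=\sum_{i,l}\pi\Big(\br w{x_i^{(l)}}\frac{\partial c}{\partial x_i^{(l)}}\Big).
\]
From $(D+\chi)(\chi^ly)=(-\chi)^l(y'+\chi y)$ we see that $\pi\circ(D+\chi)=0$, and that
\[
(D+\chi)(Fy)=\big((D+\chi)F\big)y+(-1)^{p(F)}Fy'\qquad\text{for }F\in\CC[\chi]\otimes\cP .
\]
Taking $F=\br wx$ and using sesquilinearity, we get $\pi(\br w{x'}y)=-(-1)^{p(x)}\pi(\br wx y')$. Apply this rule $l$ times to the term of index $(i,l)$.
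\end{proof}

When convenient, we adjoin to our algebras an odd constant $\theta$, with $\theta'=0$, and a new differential indeterminate $\xi$ of prescribed parity, called a \emph{test variable}. They have zero bracket with everything and are killed by all the evolutionary derivations we consider, so \eqref{eq:variation} and Lemma \ref{lem:master} are unchanged. If $F$ and $y$ do not involve $\xi$, then
\begin{equation}\label{eq:test}
\pi(F\xi)=0\ \Longrightarrow\ F=0,\qquad\qquad \int\xi y=0\ \Longrightarrow\ y=0 .
\end{equation}
For the first implication, look at the highest derivative of $\xi$ in $\pi(F\xi)$. For the second, write $\xi y=z'$, where we may take $z=\sum_{l\le r}\xi^{(l)}z_l$ linear in $\xi$. The coefficient of $\xi^{(r+1)}$ gives $z_r=0$, so $z=0$ by induction.

\subsection{SUSY classical W-algebras}

Let $\g$, $f$ and $(\,\cdot\,|\,\cdot\,)$ be as in \eqref{eq:form}. The affine SUSY PVA $\Vg$ is the algebra of differential polynomials in variables $\bar e_{ij}$ of parity $i+j+1$, with the bracket
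\begin{equation}\label{eq:affine}
\br{\bar g}{\bar h}=(-1)^{p(g)}\big(\overline{[g,h]}+\chi(g|h)\big),\qquad g,h\in\g .
\end{equation}
Let $\Vb$ be the differential subalgebra generated by the $\bar e_{ij}$ with $i\ge j$. Let $\rho:\Vg\to\Vb$ be the homomorphism of differential algebras which fixes $\Vb$ and satisfies
\[
\rho(\bar e_{ij})=-(f|e_{ij})=s_i\,\delta_{j,i+1}\qquad\text{for } i<j .
\]
We let $\rho$ fix $\chi$, $\theta$ and $\xi$. The classical SUSY W-algebra is
\begin{equation}\label{eq:W}
\Wg=\big\{w\in\Vb\ \big|\ \rho\br{\bar e_{ij}}{w}=0\ \text{ for all } i<j\big\},
\end{equation}
with the SUSY PVA bracket $\br ab^q:=\rho\br ab$, see \cite{CS21,Suh20}. By skew-symmetry, the condition in \eqref{eq:W} can also be written $\rho\br w{\bar e_{ij}}=0$. Note that for every $c\in\Vg$, the map $\rho\circ H_c$ restricts to an evolutionary derivation of $\Vb$.

\subsection{Matrix and scalar Lax operators}

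Super-differential operators are written with their coefficients on the left and are multiplied by the rule $D\cdot y=y'+(-1)^{p(y)}yD$. Derivations act on them coefficientwise, and an even evolutionary derivation is then a derivation of this product. Matrices of operators are multiplied in the ordinary way, \emph{with no additional signs}, and $[A,B]=AB-BA$ for matrices.

Put $E=(\bar e_{ij})_{i,j=1}^N$ and $S=\operatorname{diag}(s_1,\dots,s_N)$. The matrix Lax operator is
\[
\cL:=SD-\rho(E)=
\begin{pmatrix}
s_1D-\bar e_{11}&-s_1&&0\\
-\bar e_{21}&s_2D-\bar e_{22}&\ddots&\\
\vdots&&\ddots&-s_{N-1}\\
-\bar e_{N1}&-\bar e_{N2}&\cdots&s_ND-\bar e_{NN}
\end{pmatrix}.
\]
Define $P_1,\dots,P_{N+1}\in\Vb[D]$ by
\begin{equation}\label{eq:rec}
P_1=1,\qquad P_{i+1}=DP_i-s_i^{-1}\sum_{j\le i}\bar e_{ij}P_j\qquad(1\le i\le N).
\end{equation}
The operator $P_i$ is monic, of order and parity $i-1$. We set
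\[
L:=P_{N+1}=D^N+u_1D^{N-1}+\dots+u_N,\qquad P:=(P_1,\dots,P_N)^T,\qquad v:=(0,\dots,0,s_N)^T .
\]

\begin{example}
For $\g=\gl(1|1)$ and $\kappa=1$, we have $P_2=D+\bar e_{11}$ and $L=(D-\bar e_{22})(D+\bar e_{11})-\bar e_{21}$.
\end{example}

\begin{lem}\label{lem:elim}
We have $\cL P=vL$. If differential operators $M$ and $Z=(Z_1,\dots,Z_N)^T$ satisfy $\cL Z=vM$, then $Z=PZ_1$ and $M=LZ_1$.
\end{lem}

\begin{proof}
With $Z_{N+1}:=M$, the $i$-th row of $\cL Z=vM$ reads $Z_{i+1}=DZ_i-s_i^{-1}\sum_{j\le i}\bar e_{ij}Z_j$. This is the recursion \eqref{eq:rec} with initial value $Z_1$.
\end{proof}

\begin{lem}\label{lem:lax}
Let $c\in\Vg$ be odd, let $d=\rho\circ H_c$, and let $Y$ be the matrix with entries $Y_{ij}=\rho(\delta c/\delta\bar e_{ji})$. Then $d(E)=[\cL,Y]$. If moreover $d(\bar e_{ij})=0$ for all $i<j$, then
\begin{equation}\label{eq:key}
\cL\big(d(P)-YP\big)=v\,d(L)-YvL .
\end{equation}
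\end{lem}

\begin{proof}
By Lemma \ref{lem:master} and \eqref{eq:affine},
\[
d(\bar e_{ij})=\sum_{k,l}\Big((e_{ij}|e_{kl})\,Y_{lk}'-\rho\big(\overline{[e_{ij},e_{kl}]}\big)Y_{lk}\Big)
=s_iY_{ij}'-\sum_l\rho(\bar e_{il})Y_{lj}+\sum_k(-1)^{(i+j)(i+k)}\rho(\bar e_{kj})Y_{ik}.
\]
The entry $Y_{ik}$ has parity $i+k$. Moving it to the left of $\rho(\bar e_{kj})$ turns the last sign into $(-1)^{(i+k)(i+k+1)}=1$. Also $s_iY_{ij}'=s_iD\cdot Y_{ij}-Y_{ij}s_jD$. Hence $d(E)=[SD,Y]-[\rho(E),Y]=[\cL,Y]$.

Under the additional assumption, $d(\cL)=-d(E)=Y\cL-\cL Y$. Applying the even derivation $d$ to $\cL P=vL$ gives $YvL-\cL YP+\cL\,d(P)=v\,d(L)$, which is \eqref{eq:key}.
\end{proof}

\begin{prop}\label{prop:gen}
The coefficients $u_1,\dots,u_N$ of $L$ freely generate the differential superalgebra $\Wg$.
\end{prop}

\begin{proof}
Monic operators of orders $0,\dots,i-1$ form a basis of the left module of operators of order less than $i$. So if we start from generic monic operators $P_i$ of order and parity $i-1$, then \eqref{eq:rec} can be solved uniquely for the $\bar e_{ij}$ with $i\ge j$, as differential polynomials in their coefficients. This substitution is inverse to the one defined by \eqref{eq:rec}. Hence \emph{the non-leading coefficients of $P_2,\dots,P_N,L$ freely generate $\Vb$.} We must show that $w\in\Vb$ lies in $\Wg$ if and only if it depends only on the coefficients of $L$.

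Let $Y$ be a strictly lower triangular matrix with $p(Y_{ij})\equiv i+j$, whose entries lie in $\Vb$ extended by a test variable. It is the matrix attached by Lemma \ref{lem:lax} to the odd element
\[
c=\sum_{i<j}\big(\bar e_{ij}-\rho(\bar e_{ij})\big)Y_{ji}.
\]
Write $d_Y=\rho\circ H_c$. By Lemma \ref{lem:master}, $d_Y(w)=(-1)^{p(w)}\sum_{i<j}\pi\big(\rho\br w{\bar e_{ij}}\,Y_{ji}\big)$. In view of \eqref{eq:test},
\[
w\in\Wg\iff d_Y(w)=0\ \text{ for all such } Y .
\]
The matrix $d_Y(E)=[\cL,Y]$ vanishes above the diagonal, so \eqref{eq:key} holds. In that identity $Yv=0$, and the first entry of $d_Y(P)-YP$ is zero. Lemma \ref{lem:elim} gives
\begin{equation}\label{eq:gauge}
d_Y(L)=0,\qquad d_Y(P)=YP .
\end{equation}
The first equality shows that all differential polynomials in $u_1,\dots,u_N$ lie in $\Wg$.

Conversely, let $w\in\Wg$. Let $x$ be the coefficient of $D^r$ in $P_i$, where $i\le N$ and $0\le r\le i-2$, and let $\xi$ be a test variable of the same parity as $x$. Define the $i$-th row of $Y$ by $\xi D^r=\sum_{j<i}Y_{ij}P_j$ and let the other rows be zero. By \eqref{eq:gauge}, $d_Y$ sends $x$ to $\xi$ and kills the other free generators. Therefore $0=d_Y(w)=\sum_l\xi^{(l)}\,\partial w/\partial x^{(l)}$, and $w$ involves none of the $x^{(l)}$.
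\end{proof}

This defines the isomorphism $\phi$ of Theorem \ref{thm:intro}. From now on we identify $\Wg$ with $\cW_N$.

\section{The SUSY quadratic Gelfand-Dickey bracket}

\subsection{Pseudo-differential operators and the Adler map}

A pseudo-differential operator is a series $A=\sum_{l\le r}a_lD^l$. The product of differential operators extends to an associative product of such series, in which $D^l\cdot y=(-1)^{lp(y)}yD^l+(\text{terms of lower order})$ for all $l\in\mathbb Z$. We put $A_+=\sum_{l\ge0}a_lD^l$, $A_-=A-A_+$ and $\Res A=a_{-1}$. For $a\in\cW_N$, let
\begin{equation}\label{eq:dadL}
\vd aL:=\sum_{k=1}^N(-1)^{p(a)+k}D^{k-N-1}\cdot\vd a{u_k}.
\end{equation}
This operator has parity $p(a)+N+1$. Since $\Res(D^l\cdot y)=(-1)^{p(y)}\delta_{l,-1}\,y$, we have $\Res\big(D^{N-k}\vd aL\big)=\vd a{u_k}$. Thus \eqref{eq:variation} becomes
\begin{equation}\label{eq:varL}
\int d(a)=\int\Res\Big(d(L)\vd aL\Big),\qquad\text{where } d(L)=\sum_{k=1}^Nd(u_k)D^{N-k}.
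\end{equation}

The Adler map \eqref{eq:adler} is the remainder of a division by $L$, in the following sense.

\begin{lem}\label{lem:div}
Let $X$ be a pseudo-differential operator and $B$ a differential operator. If $(LX)_+L-LB$ has order less than $N$, then it equals $J(X)$.
\end{lem}

\begin{proof}
The operator $J(X)=L(XL)_--(LX)_-L$ has order less than $N$, hence so does the difference $L\big(B-(XL)_+\big)$. Since $L$ is monic of order $N$, this forces $B=(XL)_+$.
\end{proof}

\subsection{Identification of the two brackets}

\begin{thm}\label{thm:main}
Let $a\in\cW_N$ and $X=\vd aL$. Then
\begin{equation}\label{eq:flow}
\sum_{k=1}^N\br a{u_k}^q\big|_{\chi=0}\,D^{N-k}=\frac{(-1)^{N+p(a)}}{\kappa}\,J(X).
\end{equation}
Consequently \eqref{eq:main} holds for all $a,b\in\cW_N$.
\end{thm}

\begin{proof}
Let $d=\rho\circ H_a$, so that the left-hand side of \eqref{eq:flow} is $d(L)$. We first assume that $a$ is odd, and allow it to lie in $\cW_N\otimes\CC[\theta]$. By the definition of the W-algebra, $d(\bar e_{ij})=0$ for $i<j$. Hence \eqref{eq:key} holds with $Y_{ij}=\delta a/\delta\bar e_{ji}$.

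Let us compute $Yv$. Consider the even evolutionary derivation of $\Vb$ which sends $\bar e_{Nj}$ to a test variable $\xi$ and the other $\bar e_{kl}$ to zero. By \eqref{eq:rec}, it kills $P$ and sends $L$ to $-s_N^{-1}\xi P_j$. Comparing \eqref{eq:variation} and \eqref{eq:varL} for this derivation, we get $\int\xi\,Y_{jN}=-s_N^{-1}\int\xi\Res(P_jX)$. By \eqref{eq:test},
\begin{equation}\label{eq:column}
Yv=-\Res(PX).
\end{equation}
The element $r_i=\Res(P_iX)$ has parity $i+N$. So the $i$-th entry of $\big(\cL(PX)_-\big)_+$ is $(s_iD\cdot r_iD^{-1})_+=(-1)^{i+N}s_ir_i=s_Nr_i$. Taking the differential part of $\cL PX=vLX$ and using \eqref{eq:column}, we obtain
\[
s_N\,Yv=\cL(PX)_+-v(LX)_+ .
\]
We multiply \eqref{eq:key} by $s_N$ and substitute this expression:
\[
\cL\Big(s_N\big(d(P)-YP\big)+(PX)_+L\Big)=v\Big(s_N\,d(L)+(LX)_+L\Big).
\]
By Lemma \ref{lem:elim}, $s_N\,d(L)+(LX)_+L=LB$ for some differential operator $B$. As $d(L)$ has order less than $N$, Lemma \ref{lem:div} gives $-s_N\,d(L)=J(X)$. This is \eqref{eq:flow} for odd $a$.

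Now let $a\in\cW_N$ be even, so that $a\theta$ is odd. By Lemma \ref{lem:master} and \eqref{eq:dadL},
\[
H_{a\theta}(w)=(-1)^{p(w)}H_a(w)\theta=-\theta H_a(w),\qquad \vd{(a\theta)}L=-X\theta .
\]
Since $\theta$ supercommutes with all operators and $LX$ is odd, we have $J(-X\theta)=\theta J(X)$. Thus \eqref{eq:flow} for $a\theta$ reads $-\theta\,d(L)=(-1)^{N+1}\kappa^{-1}\theta J(X)$. The coefficient of $\theta$ is \eqref{eq:flow} for $a$.

Finally, \eqref{eq:flow} shows that $d$ preserves $\cW_N$. For $b\in\cW_N$, formula \eqref{eq:varL} then gives
\[
\int\br ab^q\big|_{\chi=0}=\int d(b)=\frac{(-1)^{N+p(a)}}{\kappa}\int\Res\Big(J(X)\vd bL\Big)
\]
in $\cW_N/D\cW_N$, which is \eqref{eq:main}.
\end{proof}

\begin{rem}\label{rem:compare}
We compare our normalizations with those of \cite[Section 3]{CS24}, where $\kappa=-1$. The generators used there are $(-1)^kw_k$, where the $w_k$ are the entries of the canonical form of the Lax operator. Setting $\bar e_{ij}=0$ for $j\le i<N$ gives $P_i=D^{i-1}$ for $i\le N$ and $u_k=(-1)^N\bar e_{N,N+1-k}$. By Proposition \ref{prop:gen}, this specialization is injective on $\Wg$. It also puts the Lax operator of \cite{CS24} in canonical form, with $w_k=(-1)^{N-k}\bar e_{N,N+1-k}$. Hence $u_k=(-1)^kw_k$, and the two isomorphisms coincide.

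The left-hand side of \cite[Theorem 3.12]{CS24} is a matrix expression for $-\int\br ab^q|_{\chi=0}$, see \cite[Theorem 2.8]{CS24}. That theorem is therefore \eqref{eq:main} for $\kappa=-1$, while the sign displayed in \cite[Theorem 1.1]{CS24} corresponds to the opposite form $\kappa=1$.
\end{rem}

\end{document}
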